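\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\PPAD}{\ensuremath{\mathtt{PPAD}}\xspace}
\newcommand{\DB}{\texttt{DiscreteBrouwer}\xspace}
\newcommand{\FR}{\texttt{FourRegister}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Three-Action Tree Polymatrix Games are PPAD-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that computing a Nash equilibrium is \PPAD-complete for tree polymatrix
games with at most three actions per player, and for path polymatrix games with
four actions per player. The previous bounds were twenty and four hundred
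actions. Our trees have pathwidth one, and for such trees the number three is
optimal, because we give a polynomial-time algorithm for two actions. We also
show that two-action games are \PPAD-complete at pathwidth two. This determines
the complexity of polymatrix games for every fixed number of actions and every
fixed pathwidth.
\end{abstract}

\section{Introduction}

In a \emph{polymatrix game} the players are the vertices of a graph, and every
edge carries a two-player game. A player uses one strategy against all of her
neighbors, and adds up the payoffs that she receives. Computing a Nash
equilibrium of such a game is \PPAD-complete, even with two actions per
player~\cite{DGP,CDT,Rub}.

It has long been asked whether the problem is easier when the graph is close to
a path. Following the work of Kearns, Littman, and Singh on trees~\cite{KLS},
Elkind, Goldberg, and Goldberg~\cite{EGG} solved two-action games on paths and
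cycles in polynomial time. They also proved \PPAD-hardness for two-action games
of pathwidth four. Both results are stated for graphical games, in which
payoffs need not be sums over edges. Goldberg's survey~\cite{Gol} asks for the
precise pathwidth at which hardness begins.

Deligkas, Fearnley, and Savani~\cite{DFS} obtained the first hardness results
for acyclic graphs with a constant number of actions. They need twenty actions
on trees of pathwidth one, which are called \emph{caterpillars}, and four
hundred actions on paths. They ask where the boundary between easy and hard
games lies. To our knowledge their bounds have not been improved.

\myparagraph{Our contribution.}
We prove that finding an exact Nash equilibrium is \PPAD-complete for each of
the following classes of polymatrix games.
\begin{itemize}
\item Caterpillars of maximum degree three, with at most \emph{three} actions
per player (Theorem~\ref{thm:caterpillar}).
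\item Planar graphs of maximum degree three and \emph{pathwidth two}, with two
actions per player (Theorem~\ref{thm:ladder}).
\item Paths, with \emph{four} actions per player (Theorem~\ref{thm:path}).
\end{itemize}
We also give a polynomial-time algorithm for two-action caterpillars of
arbitrary degree (Theorem~\ref{thm:algorithm}). So neither the number of actions
in the first result nor the pathwidth in the second can be lowered, unless all of
\PPAD can be solved in polynomial time. The third result is within one action
of the best possible. We do not settle three-action paths, or two-action trees
that are not caterpillars.

All three hardness results come from one problem about programs with four real
registers. The reduction of~\cite{DFS} evaluates a two-dimensional coloring at
many sample points and averages the results. It therefore has to store the
point, the running average, and a workspace at the same time, and each stored
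value costs actions. We take only two samples. The point sits in the middle of
the graph, and one sample is computed towards each end. Each half can
then overwrite the two registers that hold the point, and needs no other
workspace. The other two registers bring the answer back. A sample can fail, but
we show that a failure leaves a trace in the registers, and we use this trace to
erase the answer. The two halves read interleaved columns of the grid, so one
of them always succeeds where it matters.

\myparagraph{Related work.}
Papadimitriou~\cite{Pap} introduced \PPAD, and Etessami and
Yannakakis~\cite{EY} showed that it contains the problem of finding an exact
equilibrium of a polymatrix game. On general graphs even constant
approximations are hard~\cite{Rub,DFHM}. On trees with a constant number of
actions there are approximation schemes~\cite{BLP,OI}. These are consistent with
our results, since our games use exponentially small quantities. Pure equilibria
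on graphs of bounded width were recently revisited by Lampis and Lu~\cite{LL}.

We use several known ideas. Like Mehta~\cite{Meh} and~\cite{DFS}, we start from
the two-dimensional problem of Chen and Deng~\cite{CD}. Many bits are stored in
one probability as in~\cite{EGG,DFS}. The way that we move digits between two
real numbers is in the spirit of reversible computation~\cite{Ben} and of
Moore's planar maps~\cite{Moo}. Our gates, in which clipping a forward signal
blocks a backward signal, resemble the backpropagation in the gadgets
of~\cite{FGHS}. The pairs of players in Section~\ref{sec:games} are a version
of the arithmetic gadgets of~\cite{DGP}.

\section{Preliminaries}

We use the set-valued step function
\[
H(t)=\{0\}\ \text{ if } t<0,\qquad H(0)=[0,1],\qquad H(t)=\{1\}\ \text{ if } t>0 .
\]

\myparagraph{Polymatrix games.}
A polymatrix game is given by an undirected graph and, for each edge, a
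bimatrix game with rational payoffs. If a player has actions $0,1,\dots,d$,
then we write her mixed strategy as a point of
$\Delta_d=\{a\in\R^d: a\ge 0,\ \sum_k a_k\le 1\}$, leaving out the probability of
action $0$. The \emph{gain} $g_k$ of action $k$ is its expected payoff minus that
of action $0$. A strategy is a \emph{best response} if it maximizes
$\sum_k a_kg_k$ over $\Delta_d$. For $d=1$ this says that $a\in H(g)$. A
\emph{Nash equilibrium} is a profile in which all strategies are best responses.

Gains are affine functions of the neighbors' strategies. Conversely, for a
player with at least one neighbor, any rational affine functions can be realized
as gains: give action $0$ payoff zero, put the linear terms on the corresponding
edges, and put the constant terms on any one edge. So we will specify games by
their gains. Since membership in \PPAD is known~\cite{EY}, we only prove
hardness.

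\myparagraph{Pathwidth.}
A graph has \emph{pathwidth} at most $w$ if there is a sequence of vertex sets,
called bags, each of size at most $w+1$, such that every edge lies in a bag and
every vertex lies in a non-empty interval of bags. The connected graphs of
pathwidth at most one are the caterpillars. These consist of a path, called the
\emph{spine}, with any number of leaves attached.

\myparagraph{Register programs.}
Our programs have four real registers, divided into the two \emph{banks}
$\{x,p\}$ and $\{y,q\}$. A \emph{program} is a sequence of instructions
\[
r\leftarrow r+\lambda+\mu\cdot H(s-\theta),
\]
where $r$ and $s$ are registers from different banks, and $\lambda,\mu,\theta$
are rationals written in binary. The instruction \emph{reads} $s$, chooses any
value in $H(s-\theta)$, and updates $r$. It has a \emph{tie} if $s=\theta$ and
$\mu\neq0$. A \emph{run} is a sequence of register values obtained by executing
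the instructions in order from some initial values.

Since $H(\theta-s)=1-H(s-\theta)$, we may also use steps of the form
$H(\theta-s)$. An update containing several steps abbreviates several
instructions. An instruction does not change the register that it reads, so
negating $\lambda$ and $\mu$ gives its inverse relation. Hence each program has
a \emph{reverse}, whose runs are the original runs read backwards. No register
changes during a run by more than the sum of $|\lambda|+|\mu|$ over all
instructions. We call this sum the \emph{weight} of the program.

\begin{definition}[\FR]
Given a program, find a run that starts with $y=q=0$ and ends with $x=p=0$.
\end{definition}

It will follow from Section~\ref{sec:games} that such a run always exists.

\section{Discrete Brouwer on a brick wall}

We reduce from the following problem, which Chen and Deng proved to be
\PPAD-hard~\cite{CD}.

\begin{definition}[\DB]
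Let $N\ge 4$ be a power of two. We are given a Boolean circuit that computes
$C:\{0,\dots,N-1\}^2\to\{1,2,3\}$, where $C(0,b)=1$ for all $b$, $C(a,0)=2$ for
$a>0$, and $C(a,b)=3$ whenever $a,b>0$ and $\max(a,b)=N-1$. The task is to find
a \emph{trichromatic} square, which is a unit square whose corners have all
three colors.
\end{definition}

Our programs will be unable to read a coloring at certain regularly spaced
heights in each column. So we first build a coloring that is trivial at those
heights.

\myparagraph{Bricks.}
We use a grid with columns $c\ge 0$ and rows $j\in\Z$. The \emph{phase} of
column $c$ is $t=\lfloor c/32\rfloor$. The column is divided into \emph{bricks},
which are the sets of eighteen rows $\{9i,\dots,9i+17\}$ with
$i\equiv t \pmod 2$. Thus the bricks shift by half of their height whenever the
phase changes. Each grid point will receive two bits, and it is \emph{blank} if
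both are zero. A \emph{block} is a set $\{c,c+1\}\times\{j,j+1\}$.

\begin{lemma}\label{lem:brick}
Given a \DB instance, there is a map $\Gamma=(\Gamma_1,\Gamma_2)$ from the grid
to $\{0,1\}^2$, computable in polynomial time, with the following properties.
\begin{itemize}
\item[(B1)] The lowest and the highest point of each brick are blank. So is
every point with $j<0$, or $j\ge 18N+9$, or $c\ge 96N$.
\item[(B2)] We have $\Gamma_1(c,2)=\Gamma_1(c,3)=0$ for all $c$.
\item[(B3)] In column $0$ we have $\Gamma_1=1$ exactly in rows $4,\dots,7$, and
$\Gamma_2=1$ exactly in rows $2,\dots,5$.
\item[(B4)] From a block on which neither $\Gamma_1$ nor $\Gamma_2$ is constant,
we can compute a trichromatic square in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $C$ to $\Z^2$ by giving each point the color of the nearest point of the
original grid. A trichromatic square of the extension yields one of the original
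instance. As in the usual proof of Sperner's lemma, give a directed edge of
$\Z^2$ the value $1$ if it goes from color $2$ to color $1$, the value $-1$ if
it goes from color $1$ to color $2$, and the value $0$ otherwise. The values
around a unit square sum to zero unless the square is trichromatic.

\myparagraph{Sweeping the plane.}
For $s\equiv i\pmod 2$ let $V(s,i)=(1+\frac{s-i}2,\,-N+\frac{s+i}2)$. So the
point $(a,b)$ has $s=a+b+N-1$ and $i=b-a+N+1$. For $t\ge0$ define a zigzag path
by $P_t(i)=V(s,i)$, where $s\in\{t-1,t\}$ has the parity of $i$. Let $w_t(i)$ be
the value of the edge from $P_t(i)$ to $P_t(i+1)$. We need three facts.
\begin{enumerate}
\item We have $w_0(0)=1$, and $w_0(i)=0$ for $i\ne0$. Indeed, $P_0(i)$ has
$a\le 0$ if $i\ge1$, and it has $a\ge1$ and $b<0$ if $i\le0$.
\item For $t\ge1$ and $i\le0$ we have $w_t(i)=0$. Indeed, $P_t(i)$ has $a\ge1$
for all $i\le1$. A point of color $1$ with $a\ge 1$ has $a\le N-2$ and $b\ge1$,
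and so it has $i\ge4$.
\item We have $w_t(i)=0$ if $i\ge2N$ or $t\ge3N$. Indeed, a point of color $2$
next to a point of color $1$ has $1\le a\le N-1$ and $b\le N-2$, and so it has
$i\le 2N-2$ and $s\le 3N-4$.
\end{enumerate}
If $i\equiv t\pmod2$, then $P_t$ and $P_{t+1}$ go from $V(t,i)$ to $V(t,i+2)$
along the two sides of a unit square. We call the brick $\{9i,\dots,9i+17\}$ in
a column of phase $t$ \emph{good} if
\[
w_t(i)+w_t(i+1)=w_{t+1}(i)+w_{t+1}(i+1).
\]
A brick that is not good gives us a trichromatic square.

\myparagraph{Defining the coloring.}
Consider this brick in column $c=32t+r$, where $0\le r\le 31$. Put
\[
\varphi(k)=\begin{cases} k\cdot w_t(i) & \text{if } 0\le k\le 8,\\
8\cdot w_t(i)+(k-9)\cdot w_t(i+1) & \text{if } 9\le k\le17,\end{cases}
\]
and define $\psi$ in the same way from $w_{t+1}$. If the brick is good, then the
\emph{level} of the point $(c,9i+k)$ is the median of $\varphi(k)-r$, $\psi(k)$,
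and $\varphi(k)+r$. Otherwise it is $\varphi(k)$. The level determines $\Gamma$
as follows.
\[
\begin{array}{c|cccc}
\text{level modulo } 8 & 0,1 & 2,3 & 4,5 & 6,7\\ \hline
(\Gamma_1,\Gamma_2) & (0,0)&(0,1)&(1,1)&(1,0)
\end{array}
\]

The levels at $k=0$ and $k=17$ are $\varphi(0)$ and $\varphi(17)$, which are
multiples of eight. Together with the three facts, this gives (B1). The levels in
rows $2$ and $3$ lie in $[0,3]$ during phase $0$, and are zero afterwards, which
gives (B2). In column $0$, row $j$ has level $j$ for $0\le j\le8$, and all other
levels are multiples of eight. This gives (B3).

For (B4), it suffices to show that one of the bits is constant on any block
whose four points lie in good bricks. We claim that adjacent points of such a
block have levels at distance at most one modulo $8$. The median changes by at
most one when $k$ or $r$ changes by one. Where two bricks of a column meet, both
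levels are multiples of eight. Finally, in a good brick we have
$|\varphi-\psi|\le16$, so for $r=31$ the level is $\psi(k)$. This is congruent
to the level of the same row in the first column of the next phase. The claim
follows, and it implies that the four levels lie among three consecutive
residues. These meet at most two cyclically adjacent entries of the table, and
such entries agree in one bit.
\end{proof}

\section{Hardness of \FR}

We now build a program that reads $\Gamma$. In each half of it, $x$ and $y$
carry a point forwards, while $p$ and $q$ are known to be zero at the end and
carry the answer backwards. When we discuss a piece of a program, $x,y,p,q$
denote the values before it and $x',y',p',q'$ denote the values after it.
Throughout this section $u=1/100$.

\myparagraph{Moving digits.}
Let $\{r,s\}=\{x,y\}$. A \emph{pass} from $r$ to $s$ has integer parameters $L$
and $m$, and rational parameters $\omega_0,\dots,\omega_{L-1}$. Let
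$Q_k=2^{m+L-1-k}$. For $k=L-1,\dots,0$ the pass executes
\[
s\leftarrow s+(Q_k+\omega_k)\cdot H(r-2^k),\qquad
r\leftarrow r-2^k\cdot H(s-Q_k).
\]
The first instruction copies the leading digit of $r$ to the top of $s$, and the
second uses the copy to delete the original. Meanwhile a linear function of the
digits is accumulated in the low part of $s$.

\begin{lemma}\label{lem:pass}
Suppose that $r\in[0,2^L]$, and that $s+\sum_{k\in S}\omega_k\in(0,2^m)$ for
every $S\subseteq\{0,\dots,L-1\}$. Then every run of the pass has $r'\in[0,1]$
and $s'\in(0,2^{m+L})$. If moreover $r\notin\Z$, and $\lfloor r\rfloor$ has
binary digits $b_k$, then there are no ties, and
\[
r'=r-\lfloor r\rfloor,\qquad s'=s+\sum_k b_k(Q_k+\omega_k).
\]
\end{lemma}

\begin{proof}
Let $h_k\in[0,1]$ be the value chosen by the first instruction of round $k$.
After that instruction, register $s$ holds
\[
\Bigl(s+\sum_{l\ge k}h_l\omega_l\Bigr)+\sum_{l>k}h_lQ_l+h_kQ_k .
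\]
The first term lies in $(0,2^m)$ by convexity, and the second lies in
$[0,Q_k-2^m]$. So the total is in $(0,2Q_k)$. It is below $Q_k$ if $h_k=0$, and
above $Q_k$ if $h_k=1$.

Assume inductively that register $r$ is in $[0,2^{k+1}]$ before round $k$. If it
equals $2^k$, then it is in $[0,2^k]$ afterwards, whatever choices are made.
Otherwise neither instruction has a tie, and $2^k$ is subtracted exactly when the
register exceeds $2^k$. Both claims follow.
\end{proof}

\myparagraph{Evaluating a Boolean circuit.}
Passes are enough to compute any function of the integer part, while preserving
both fractional parts.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit for $f:\{0,\dots,2^L-1\}\to\{0,\dots,2^{36}-1\}$, we can
construct in polynomial time a polynomially bounded number $L'$, and a program on
$x$ and $y$ whose constants are all integers, with the following property. If
$x\in(0,1)$ and $y\in(0,2^L)\setminus\Z$, then there are no ties, $x'=x$, and
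\[
y'=(y-\lfloor y\rfloor)+2f(\lfloor y\rfloor)+2^{37}J
\quad\text{for some integer } 0\le J<2^{L'}.
\]
\end{lemma}

\begin{proof}
Write the circuit with NAND gates. We maintain that one register lies in $(0,1)$,
and that the inputs and the values of the gates processed so far occur at known
positions among the binary digits of the other register. To process a gate with
inputs $b$ and $b'$, add $3$ to the first register. Then make a pass into it with
$m=2$, and with the $\omega_k$ chosen so that $\sum_k b_k\omega_k=-b-b'$. By
Lemma~\ref{lem:pass}, all old digits are kept in reverse order, above two new
digits that represent $3-b-b'$. The higher of these is the value of the gate.

After the last gate, make one pass with $m=0$ and all $\omega_k=0$ if this is
needed to put the digits in $x$. Finish with a pass from $x$ to $y$ with $m=37$,
in which $\omega_k$ is the sum of $2^{l+1}$ over the output bits
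$l\in\{0,\dots,35\}$ that are stored in digit $k$. Each gate adds two digits, so
the program has polynomial size.
\end{proof}

\myparagraph{Exchanging the answer registers.}
An instruction that reads $x$ cannot change $p$, and one that reads $y$ cannot
change $q$. So we need a way to exchange $p$ and $q$, although a rough one will
do. We use the standard decomposition of a rotation into three
shears~\cite{Pae}.

\begin{lemma}\label{lem:rotate}
For each choice of sign there is a program on $p$ and $q$, called a
\emph{rotation}, such that if $|p'|,|q'|\le2$, then $(p,q)$ is within $u$ of
$\pm(-q',p')$ in each coordinate.
\end{lemma}

\begin{proof}
Let $\rho(t)=-5+u\sum_{k=1}^{10/u}H\bigl(t+5-(k-\frac12)u\bigr)$. If $|t|\le5$,
then every value of $\rho(t)$ is within $u/2$ of $t$. Run the program
\[
q\leftarrow q+\rho(p),\qquad p\leftarrow p-\rho(q),\qquad q\leftarrow q+\rho(p)
\]
from $(p',q')$. All arguments of $\rho$ lie in $[-5,5]$. If $e_1,e_2,e_3$ are the
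three errors, then the result is $(-q'-e_1-e_2,\ p'-e_2+e_3)$. So we can take the
reverse of this program. For the other sign, replace $\rho$ with $-\rho$.
\end{proof}

\myparagraph{Erasing an answer.}
The next gadget lets $q$ travel backwards only if $x$ lies in a given interval.

\begin{lemma}\label{lem:gate}
Given $0<\gamma<\delta<1$ and $M>0$, there is a program of four instructions on
$x$ and $q$, called a \emph{gate} for $[\gamma,\delta]$, such that the following
hold in each run with $|x|\le M$ and $q'\in[-2u,2]$.
\begin{itemize}
\item We have $x'=\min(\max(x,\gamma),\delta)$ and $-4u\le q\le q'$.
\item If $x\in(\gamma,\delta)$, then $q=q'$. If $x\notin[\gamma,\delta]$, then
$q\le-3u$.
\end{itemize}
\end{lemma}

\begin{proof}
First consider just the two instructions
\[
x\leftarrow x+K\cdot H(\ell-q),\qquad q\leftarrow q+3\cdot H(\gamma-x),
\]
in a run with $x+K>\gamma$ and $\ell<q'<\ell+3$. Clearly $x'\ge x$ and
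$q\le q'$. If $q<\ell$, then $x'=x+K>\gamma$, and so $q=q'>\ell$, which is absurd.
Hence $q\ge\ell$. It follows that $x'\ge\gamma$, since otherwise
$q=q'-3<\ell$. If $x'>\gamma$, then $q=q'>\ell$, and so $x'=x$. This shows that
$x'=\max(x,\gamma)$, and that $q=q'$ when $x>\gamma$. When $x<\gamma$ we have
$x'>x$, which forces $q=\ell$.

The gate consists of these two instructions with $\ell=-4u$ and $K=M+2$,
followed by their mirror image
\[
x\leftarrow x-(2M+4)\cdot H(-3u-q),\qquad q\leftarrow q+3\cdot H(x-\delta).
\]
Between the two pairs, register $x$ has absolute value at most $2M+2$. So the
argument above, with the direction of $x$ reversed and $\ell=-3u$, applies to the
second pair. It shows that register $q$ lies in $[-3u,q']$ between the pairs.
Hence the argument applies to the first pair as well, and the lemma follows by
composing the two conclusions.
\end{proof}

\myparagraph{Reading one column.}
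Fix the least $n$ with $2^n>48N$. We let row $j$ occupy the interval
$[1+\frac j{18},1+\frac{j+1}{18}]$ of values of $y$, and we write $y_j$ for its
midpoint. The \emph{offset} of a column is $0$ if its phase is even, and $1/2$
if its phase is odd. After the offset is added, the bricks of the column become
the intervals $[k,k+1]$ with $k\in\Z$, and we call $k$ the \emph{index} of the
brick. The \emph{code} of a brick is the $36$-bit number that lists its values
of $\Gamma$. A brick of index $0$ consists of negative rows, so its code is $0$.

For each $e\in\{0,1\}$ we build a program $E_e$ that reads column $c=2a+e$ when
$x\in(a,a+1)$. Note that the offset of this column is half of digit $4$ of $a$,
where the digits are numbered from $0$.
Define a function $f$ on $2n$-bit numbers as follows. If the high $n$ digits of
$Y$ are those of $a$ in reverse order, and the low $n$ digits represent $k$, then
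$f(Y)$ is the code of the brick of index $k$ in column $2a+e$.

For $i\in\{1,2\}$ let $U_i$ be the union of the intervals
\[
\Bigl[\,2g+\frac{k-1/4}{18},\ 2g+\frac{k+5/4}{18}\,\Bigr]
\]
over all $0\le g<2^{36}$ and $1\le k\le16$ such that the code $g$ says that
$\Gamma_i=1$ in row $k$ of the brick, counting from $0$. This set does not
depend on the instance. It contains neither an integer nor the point $1/2$. Let
$T_i(y)$ be the sum of $H(y-\sigma)-H(y-\tau)$ over the connected components
$[\sigma,\tau]$ of $U_i$. Every value of $T_i(y)$ lies in $[0,1]$. It equals $1$
in the interior of $U_i$, and $0$ outside $U_i$.

The program $E_e$ has the following steps.
\begin{enumerate}
\item A pass from $x$ to $y$ with $L=m=n$, with $\omega_4=1/2$, and with all
other $\omega_k=0$.
\item The program of Lemma~\ref{lem:circuit} for $f$.
\item A gate for $[0.1,0.9]$.
\item The rotation with $(p,q)\approx(q',-p')$.
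\item A gate for $[0.2,0.8]$.
\item For $k=L'+36,\dots,37$, and with $Q=2^{L'+36-k}$, the instructions
\[
x\leftarrow x+Q\cdot H(y-2^k+\tfrac12),\qquad y\leftarrow y-2^k\cdot H(x-Q).
\]
\item $p\leftarrow p+T_1(y)$.
\item The rotation with $(p,q)\approx(-q',p')$.
\item $p\leftarrow p-T_2(y)$.
\end{enumerate}
For each gate, $M$ is $2^n$ plus the weight of everything that precedes it.

\begin{lemma}\label{lem:eval}
Let $0\le a<2^n$ be an integer, and let $c=2a+e$. Consider a run of $E_e$ that
starts with $x\in[a,a+1]$ and $y\in[y_j,y_{j+1}]\cap[1,2^n-1]$, and ends with
$p=q=0$. Let $o_1$ and $o_2$ be the initial values of $q$ and $p$, respectively.
Then the following hold for $i\in\{1,2\}$.
\begin{itemize}
\item[(a)] We have $o_i\ge-5u$.
\item[(b)] If $x\in\{a,a+1\}$, or if $\Gamma_i(c,j)=\Gamma_i(c,j+1)=0$, then
$o_i\le2u$.
\item[(c)] If $|x-a-\frac12|\le\frac14$ and $\Gamma_i(c,j)=\Gamma_i(c,j+1)=1$,
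then $o_i\ge1-2u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x^*$ and $y^*$ be the values after step 2, and let $\bar y$ be the value of
$y$ after step 6. Let $t_1,t_2\in[0,1]$ be the values taken by $T_1(\bar y)$ and
$T_2(\bar y)$.

\myparagraph{The backward registers.}
We follow $(p,q)$ from the end of the run. Before step 9 it is $(t_2,0)$, and so
after step 5 it is within $u$ of $(-t_1,t_2)$. Lemma~\ref{lem:gate} therefore
applies to step 5. After step 3, register $q$ is within $2u$ of $t_1$, and $p$ is
within $u$ of the value that $q$ has before step 5. So Lemma~\ref{lem:gate}
applies to step 3 too. If $x^*\notin[0.1,0.9]$, then step 5 receives
$x\in\{0.1,0.9\}$, so both gates erase their signals. Steps 1 and 2 do not change
$p$ or $q$. Altogether,
\begin{equation}\label{eq:back}
\begin{gathered}
-5u\le o_i\le t_i+2u,\\
o_i\ge t_i-2u\ \text{ if } x^*\in(0.2,0.8),\qquad
o_i\le0\ \text{ if } x^*\notin[0.1,0.9].
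\end{gathered}
\end{equation}
This proves (a).

\myparagraph{The forward registers.}
Step 6 starts with $x\in[0.2,0.8]$ and $y=y^*$. Suppose that $y^*$ is an integer,
or that $y^*\bmod 2\in(0,1)$. The thresholds for $y$ in step 6 are congruent to
$3/2$ modulo $2$, and $x\in(0,Q)$ before each round. So by induction step 6 has
no ties, and each round subtracts $2^k$ from $y$ exactly when $y\ge2^k$. We draw
two conclusions, the second of which uses Lemma~\ref{lem:circuit}.
\begin{itemize}
\item[(i)] If $y^*\in\Z$, then $\bar y\in\Z$, and so $t_1=t_2=0$.
\item[(ii)] Suppose that step 1 ends with $x=\alpha$ and $y=Y+\beta$, where
$\alpha,\beta\in(0,1)$ and $Y\in\{0,\dots,2^{2n}-1\}$. Then $x^*=\alpha$ and
$\bar y=2f(Y)+\beta$.
\end{itemize}
Call the input \emph{regular} if $x\in(a,a+1)$ and $y$ is not on the boundary of
a brick of column $c$. In this case Lemma~\ref{lem:pass} shows that (ii) applies.
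Here $\alpha=x-a$, the number $f(Y)$ is the code of the brick that contains $y$,
and $\beta$ is the position of $y$ in that brick.

\myparagraph{Proof of (c).}
The only row boundary in $[y_j,y_{j+1}]$ separates two points that are not blank.
By (B1) the input is regular, and neither row is the lowest or highest row of its
brick. Hence $\bar y$ is in the interior of $U_i$, and
$x^*\in[\frac14,\frac34]$. Now use \eqref{eq:back}.

\myparagraph{Proof of (b).}
Suppose that $o_i>2u$. By \eqref{eq:back} and (i) we have $t_i>0$, and neither
$x^*$ nor $y^*$ is an integer.

We claim that steps 1 and 2 have no ties. If they do, consider the last one. All
thresholds in these steps are integers, so the register being read is an integer
at that moment. Every later instruction in these steps adds an integer, except
possibly the instruction containing $\omega_4$, which changes $y$. So the last
tie must read $y$, and it must precede that instruction. At the tie we therefore
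have $y=Q_k$ for some $k$, which is a multiple of $2^n$. It follows that step 1
ends with $y\in 2^n\Z+\{0,\frac12\}$. By Lemma~\ref{lem:pass} it also ends with
$x\in[0,1]$ and $y\in(0,2^{2n})$. Since $x^*,y^*\notin\Z$, we are in case (ii)
with $\beta=1/2$ and with a brick of index $0$. But then $\bar y=1/2$ and
$t_i=0$. This proves the claim.

So $x$ changes by an integer in steps 1 and 2, which shows that $x\in(a,a+1)$.
Likewise $y$ changes by an integer plus the offset of column $c$, which shows
that the input is regular. Since $\bar y\in U_i$, the initial $y$ is within a
quarter of a row of some row $j'$ with $\Gamma_i(c,j')=1$. This row must be $j$
or $j+1$. So both hypotheses in (b) fail.
\end{proof}

\myparagraph{Joining the two halves.}
Let $W=48N$, $y_{\min}=y_2$, and $y_{\max}=y_{18N+10}$. Let $E_0^-$ be obtained
from $E_0$ by substituting $-p$ and $-q$ for $p$ and $q$. Let $S$ be one plus the
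total weight of $E_0$ and $E_1$, and put $B=S+1$ and $K=S+2^n+1$. Our \FR
instance is the following program.
\begin{itemize}
\item[I.] $y\leftarrow y+K\cdot(2H(p)-1)$.
\item[II.] The reverse of $E_0^-$, followed by $x\leftarrow x-\frac12$.
\item[III.] $q\leftarrow q+\frac12+B\cdot\bigl(H(x-W)-H(-x)\bigr)$, followed by\\
$p\leftarrow p+\frac12+B\cdot\bigl(H(y-y_{\max})-H(y_{\min}-y)\bigr)$.
\item[IV.] $E_1$.
\item[V.] $x\leftarrow x+K\cdot(2H(q)-1)$.
\end{itemize}

\begin{lemma}\label{lem:join}
From a solution of this instance we can compute a block on which neither
$\Gamma_1$ nor $\Gamma_2$ is constant.
\end{lemma}

\begin{proof}
Let $(z_1,z_2)$ be the value of $(x,y)$ during part III. Parts II and IV together
change each register by at most $S$.

If $z_1>W$, then part III adds $\frac12+B$ to $q$. Since $q$ starts at zero, it
ends positive, so part V adds $K$ to $x$. Since $x$ ends at zero, we get
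$z_1\le S-K<0$, a contradiction. Symmetrically, $z_1<0$ would give
$z_1\ge K-S>W$. Hence $z_1\in[0,W]$. So $|x|<K$ before part V, and that part
can reach $x=0$ only if $q=0$.

If $z_2>y_{\max}$, then part III adds $\frac12+B$ to $p$. Since $p$ ends at zero,
it starts negative, so part I sets $y=-K$. We get $z_2<0$, a contradiction.
Symmetrically, $z_2<y_{\min}$ is impossible. So $|y|<K$ after part I, which means
that $p=0$ there.

We therefore have, for each $e\in\{0,1\}$, a run of $E_e$ that starts with
$(x,y)=(z_1+\frac{1-e}2,z_2)$ and ends with $p=q=0$. Let $o^e_1,o^e_2$ be as in
Lemma~\ref{lem:eval}, and put $F_i=o^0_i+o^1_i-\frac12$. Part III takes $(q,p)$
from $(-o^0_1,-o^0_2)$ to $(o^1_1,o^1_2)$, and so
\begin{equation}\label{eq:signs}
\begin{aligned}
F_1<0&\implies z_1=0, &\qquad F_1>0&\implies z_1=W,\\
F_2<0&\implies z_2=y_{\min}, & F_2>0&\implies z_2=y_{\max}.
\end{aligned}
\end{equation}

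Choose adjacent columns $c,c'\in\{0,\dots,96N\}$ such that $2z_1$ lies between
them and $|2z_1-c|\le\frac12$. Choose $j\in\{2,\dots,18N+9\}$ with
$z_2\in[y_j,y_{j+1}]$. We will output the block $\{c,c'\}\times\{j,j+1\}$. For
any column $2a+e$, the input of $E_e$ satisfies
$x-a-\frac12=z_1-\frac{2a+e}{2}$. Applying Lemma~\ref{lem:eval} to both columns
gives the following.
\begin{itemize}
\item If $\Gamma_i(c,j)=\Gamma_i(c,j+1)=1$, then $F_i\ge\frac12-7u>0$.
\item If $\Gamma_i=0$ on the block, then $F_i\le4u-\frac12<0$. When $2z_1=c$, it
suffices that $\Gamma_i(c,j)=\Gamma_i(c,j+1)=0$.
\end{itemize}
We now rule out each of the four boundaries.
\begin{enumerate}
\item If $z_1=W$, then column $c$ is blank by (B1). So $F_1<0$, which contradicts
\eqref{eq:signs}. In particular $F_1\le0$.
\item If $z_2=y_{\max}$, then the block is blank by (B1). So $F_2<0$, which
contradicts \eqref{eq:signs}. In particular $F_2\le0$.
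\item If $z_1=0$, then $c=0$ and we use (B3). For $j\le3$ we get $F_2>0$, and for
$4\le j\le6$ we get $F_1>0$. Both have just been excluded. For $j\ge7$ we get
$F_2<0$, although $z_2>y_{\min}$.
\item If $z_2=y_{\min}$, then $j=2$, and (B2) gives $F_1<0$. So $z_1=0$, which
has been excluded.
\end{enumerate}
Hence $F_1=F_2=0$ by \eqref{eq:signs}, and so neither bit is constant on the
block.
\end{proof}

The program has polynomially many instructions, and its constants have
polynomially many bits. Combining Lemma~\ref{lem:join} with (B4) gives the
result of this section.

\begin{theorem}\label{thm:four}
\FR is \PPAD-hard.
\end{theorem}

\section{Hardness for pathwidth one and two}\label{sec:games}

We now turn a program into a game. Each instruction is simulated by a pair of
adjacent players, one for each bank.

\myparagraph{Pairs of players.}
In the next lemma, $\sigma$ and $\tau$ may depend on the strategy profile. Only
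their values at the equilibrium matter.

\begin{lemma}\label{lem:pair}
Consider an equilibrium in which two players use $a,b\in\Delta_d$, and have gain
vectors $b-\tau$ and $\sigma-a$, respectively. Suppose that $\tau_k>0$ for all
$k$, that $\sum_k\tau_k<1$, and that $\sum_k\max(\sigma_k,0)<1$. Then
$a_k=\max(\sigma_k,0)$ and $b_k\in\tau_k\cdot H(\sigma_k)$ for all $k$.
\end{lemma}

\begin{proof}
An action that is used has non-negative gain. So if $a_k>0$, then
$b_k\ge\tau_k>0$, and hence $a_k\le\sigma_k$. This shows that
$a_k\le\max(\sigma_k,0)$ for all $k$, and so the first player uses action $0$.
All of her gains are then non-positive, meaning that $b\le\tau$. So the second
player also uses action $0$, which gives $a\ge\sigma$. Thus
$a_k=\max(\sigma_k,0)$. If $\sigma_k>0$, then $a_k>0$ and $b_k=\tau_k$. If
$\sigma_k<0$, then action $k$ of the second player has negative gain, and
$b_k=0$.
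\end{proof}

\myparagraph{The polymatrix game.}
Take a program with $T$ instructions, whose constants all have absolute value at
most $M\ge1$. Let $\epsilon=1/(256M)$, and put $\alpha_i=2^{i-T}\epsilon$ and
$\beta_i=2^{-i}\epsilon$. The spine is the path
\[
A_1,\ B_1,\ A_2,\ B_2,\ \dots,\ A_T,\ B_T .
\]
Its players have three actions, and their strategies are $a_i,b_i\in\Delta_2$.
Let $o=(\frac18,\frac18)$, and set $b_0=a_{T+1}=o$. For $0\le i\le T$ we decode
the values of $(x,p)$ and $(y,q)$ after $i$ instructions as
\[
X_i=(a_{i+1}-o)/\alpha_{i+1},\qquad Y_i=(b_i-o)/\beta_i .
\]
Note that $Y_0=X_T=0$.

Suppose that instruction $i$ is $r\leftarrow r+\lambda+\mu\cdot H(s-\theta)$. If
$s\in\{x,p\}$, let $g_i=\alpha_i(s-\theta)$, where the value of $s$ is taken from
$X_{i-1}$. This is an affine function of $a_i$. If $s\in\{y,q\}$, let
$g_i=\beta_i(s-\theta)$, where the value of $s$ is taken from $Y_i$. This is an
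affine function of $b_i$. We attach a two-action leaf to $A_i$ in the first case,
and to $B_i$ in the second. The leaf has gain $g_i$, and its strategy is denoted
by $h_i\in[0,1]$.

Let $\xi_i,\eta_i\in\R^2$ be the vectors that instruction $i$ adds to $(x,p)$ and
to $(y,q)$ when its step takes the value $h_i$. One of their four coordinates is
$\lambda+\mu h_i$, and the others are zero. Define
\begin{equation}\label{eq:targets}
\sigma_i=\frac{o+a_{i+1}}2-\alpha_i\xi_i,\qquad
\tau_i=\frac{o+b_{i-1}}2+\beta_i\eta_i .
\end{equation}
Player $A_i$ has gain vector $b_i-\tau_i$, and player $B_i$ has gain vector
$\sigma_i-a_i$. Since $r$ and $s$ lie in different banks, $h_i$ appears only in
the gains of the player to whom the leaf is attached. So all gains are affine
functions of the neighbors' strategies.

\begin{lemma}\label{lem:simulate}
In every Nash equilibrium, the sequence $(X_i,Y_i)$ is a solution of the \FR
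instance.
\end{lemma}

\begin{proof}
We have $\epsilon|\lambda+\mu h_i|<1/16$, and this would be true for any
$h_i\in[0,8]$. So each of $\sigma_i$ and $\tau_i$ has positive coordinates whose
sum is less than $\frac18+\frac12+\frac1{16}=\frac{11}{16}$.
Lemma~\ref{lem:pair} gives $a_i=\sigma_i$ and $b_i=\tau_i$. Since
$\alpha_{i+1}=2\alpha_i$ and $\beta_{i-1}=2\beta_i$, these equations say that
\[
X_i=X_{i-1}+\xi_i,\qquad Y_i=Y_{i-1}+\eta_i .
\]
In particular, the register $s$ has the same value at times $i-1$ and $i$. The
leaf plays a best response, so $h_i\in H(g_i)=H(s-\theta)$. Hence the sequence is
a run, and it has $Y_0=X_T=0$.
\end{proof}

Together with Theorem~\ref{thm:four}, this proves our main result.

\begin{theorem}\label{thm:caterpillar}
Finding a Nash equilibrium of a tree polymatrix game is \PPAD-complete, even if
the tree is a caterpillar of maximum degree three and every player has at most
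three actions.
\end{theorem}

\myparagraph{Splitting the spine.}
Now replace $A_i$ with two-action players $A_i^1$ and $A_i^2$. The strategy of
$A_i^k$ is coordinate $k$ of $a_i$, and her gain is coordinate $k$ of
$b_i-\tau_i$. Split $B_i$ in the same way. Each coordinate of $\sigma_i$ and
$\tau_i$ still lies in $(0,1)$. So Lemma~\ref{lem:pair} with $d=1$ applies to each
pair $A_i^k,B_i^k$, and Lemma~\ref{lem:simulate} continues to hold.

The new graph consists of two parallel paths together with the former leaves.
Each former leaf is joined to one or both halves of a single former spine player.
This graph is planar and has maximum degree three. For a path decomposition, take
for each $i$ in turn the bags
\[
\{A_i^1,A_i^2\},\ \{A_i^1,A_i^2,B_i^1\},\ \{A_i^2,B_i^1,B_i^2\},\
\{B_i^1,B_i^2\},\ \{B_i^1,B_i^2,A_{i+1}^1\},\ \{B_i^2,A_{i+1}^1,A_{i+1}^2\},
\]
omitting the last two when $i=T$, and add the $i$th former leaf to the first or
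the fourth of them. We obtain the following.

\begin{theorem}\label{thm:ladder}
Finding a Nash equilibrium of a two-action polymatrix game is \PPAD-complete,
even on planar graphs of maximum degree three and pathwidth at most two.
\end{theorem}

\section{Hardness for paths}

To obtain a path, we delete the leaves from the caterpillar game, and give every
spine player one more action. The new actions of $A_i$ and $B_i$ will together do
the work of the $i$th leaf.

We keep the notation $a_i,b_i$ for the first two coordinates of the strategies,
and we write $\hat a_i,\hat b_i$ for the probabilities of the new actions. We
define $g_i$ as before, and we define $\sigma_i$ and $\tau_i$ by
\eqref{eq:targets}. There are two cases.
\begin{itemize}
\item If instruction $i$ reads $x$ or $p$, then put $h_i=8\hat b_i$. The gain
vectors are
\[
(b_i,\hat b_i)-(\tau_i,\tfrac18)\ \text{ for } A_i,\qquad
(\sigma_i,\tfrac18g_i)-(a_i,\hat a_i)\ \text{ for } B_i .
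\]
\item If instruction $i$ reads $y$ or $q$, then put $h_i=8\hat a_i$. The gain
vectors are
\[
(a_i,\hat a_i)-(\sigma_i,\tfrac18)\ \text{ for } B_i,\qquad
(\tau_i,\tfrac18g_i)-(b_i,\hat b_i)\ \text{ for } A_i .
\]
\end{itemize}
In the first case $g_i$ depends only on $a_i$, and $h_i$ occurs only in $\tau_i$.
In the second case $g_i$ depends only on $b_i$, and $h_i$ occurs only in
$\sigma_i$. So every player's gains depend only on her neighbors on the path.

\begin{lemma}
In every Nash equilibrium of this game, the sequence $(X_i,Y_i)$ is a solution
of the \FR instance.
\end{lemma}

\begin{proof}
We have $h_i\in[0,8]$, so each of $\sigma_i$ and $\tau_i$ again has positive
coordinates with sum less than $11/16$. Also
$g_i\le1-\frac18+\epsilon M<1$. Hence Lemma~\ref{lem:pair} applies with $d=3$,
where the first player is $A_i$ in the first case and $B_i$ in the second. Its
first two coordinates give $a_i=\sigma_i$ and $b_i=\tau_i$, and its third gives
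$h_i\in H(g_i)$. These are the only facts about the equilibrium that were used in
Lemma~\ref{lem:simulate}.
\end{proof}

Applying Theorem~\ref{thm:four} once more gives the following.

\begin{theorem}\label{thm:path}
Finding a Nash equilibrium of a path polymatrix game is \PPAD-complete, even if
every player has four actions.
\end{theorem}

\section{An algorithm for two-action caterpillars}

We now show that Theorems~\ref{thm:caterpillar} and~\ref{thm:ladder} are tight.
The algorithm is a form of the shooting method for boundary value problems. It
moves along the spine, and keeps a single line segment of partial solutions.

\myparagraph{Normalizing the game.}
Let the spine be $v_1,\dots,v_n$, and let $x_i$ be the strategy of $v_i$. For now
assume that, for each $i<n$, the coefficient of $x_{i+1}$ in the gain of $v_i$ is
non-zero. By renaming the actions of $v_2,\dots,v_n$ in turn, and then scaling
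the gains by positive numbers, we can make all of these coefficients equal to
$-1$. We also introduce a real variable $x_{n+1}$, and subtract it from the gain
of $v_n$. The gain of each $v_i$ is now $G_i-x_{i+1}$, where $G_i$ is an affine
function of $x_{i-1}$ (if $i>1$) and of the strategies of the leaves of $v_i$.

\myparagraph{Prefixes and their signs.}
For $1\le i\le n+1$, an \emph{$i$-prefix} assigns strategies to
$v_1,\dots,v_{i-1}$ and their leaves, and assigns an arbitrary real number to
$x_i$, in such a way that $v_1,\dots,v_{i-1}$ and their leaves all play best
responses. So an $(n+1)$-prefix with $x_{n+1}=0$ is a Nash equilibrium.

If $i\le n$ and $x_i\in[0,1]$, then we can \emph{extend} an $i$-prefix to an
$(i+1)$-prefix by choosing best responses for the leaves of $v_i$ and setting
$x_{i+1}=G_i$. In the \emph{default extension}, the indifferent leaves play $0$.

The \emph{sign} of an $(n+1)$-prefix is $+1$ if $x_{n+1}\ge0$, and $-1$ otherwise.
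For $i\le n$, the sign of an $i$-prefix is
\begin{itemize}
\item $(-1)^{n-i}$ if $x_i<0$,
\item $-(-1)^{n-i}$ if $x_i>1$, and
\item the sign of its default extension if $x_i\in[0,1]$.
\end{itemize}
Observe that $i$-prefixes with $x_i<0$ have the same sign as $(i+1)$-prefixes
with $x_{i+1}>1$, and that $i$-prefixes with $x_i>1$ have the same sign as
$(i+1)$-prefixes with $x_{i+1}<0$. A sign is computed by at most $n$ steps of a
linear recurrence, which takes polynomial time.

An \emph{$i$-segment} is a line segment that consists of $i$-prefixes, and whose
endpoints have opposite signs. For example, $x_1\in[-1,2]$ is a $1$-segment.

\begin{lemma}\label{lem:advance}
Let $i\le n$. Given an $i$-segment, we can compute an $(i+1)$-segment in
polynomial time.
\end{lemma}

\begin{proof}
The endpoints do not both have $x_i<0$, and they do not both have $x_i>1$. So
the points with $x_i\in[0,1]$ form a non-empty subsegment $I$, which may be a
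single point. Cut $I$ wherever the gain of a leaf of $v_i$ is zero, ignoring the
leaves whose gain is zero on all of $I$. On each piece, every leaf has a pure
action that is a best response throughout. Extending with these actions turns the
piece into a line segment of $(i+1)$-prefixes.

Two extensions of the same point that use pure actions differ only in $x_{i+1}$
and in indifferent leaves. So we can join them by moving one such leaf at a time,
while keeping $x_{i+1}=G_i$. In this way we obtain a polygonal line of
$(i+1)$-prefixes, with polynomially many edges, that joins the default extensions
of the two ends of $I$.

If an endpoint of the $i$-segment has $x_i<0$, then the corresponding end of $I$
has $x_i=0$. There we append an edge that raises $x_{i+1}$ to $\max(G_i,2)$. The
gain of $v_i$ is non-positive on this edge, so $x_i=0$ remains a best response.
Likewise, if an endpoint has $x_i>1$, then we append an edge that lowers $x_{i+1}$
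to $\min(G_i,-1)$. The two ends of the polygonal line now have the same signs as
the two endpoints of the $i$-segment. So one of its edges is an $(i+1)$-segment,
and we find it by computing the signs of all vertices.
\end{proof}

\begin{theorem}\label{thm:algorithm}
An exact Nash equilibrium of a two-action polymatrix game of pathwidth at most
one can be computed in polynomial time.
\end{theorem}

\begin{proof}
We treat each connected component separately. Under the assumption made above, we
start from $x_1\in[-1,2]$ and apply Lemma~\ref{lem:advance} $n$ times. The
resulting $(n+1)$-segment contains a point with $x_{n+1}=0$, which is an
equilibrium.

We must check that the numbers do not grow from round to round. Call an equation
\emph{basic} if it sets the gain of a player to zero, or if it sets a variable to
one of $-1,0,1,2$. We claim that every vertex that we construct is the unique
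solution of a system of basic equations, and that the line through every
non-degenerate edge is the solution set of such a system. This follows by
induction. A cut point, or a new end of $I$, adds one basic equation to the system
of the current line. An extension adds one basic equation for each new variable.
Moving a leaf, or moving $x_{i+1}$, drops the equation for that variable, and the
other end of the move replaces it with another basic equation. By Cramer's rule,
the bit-length of all vertices is bounded by one polynomial in the size of the
game.

Finally we remove the assumption. Cut the spine after each $v_i$ whose gain does
not depend on $x_{i+1}$. The gains in each part do not depend on the later parts,
so we can solve the parts from left to right, each time substituting the
strategies already found. The solution of each part is again determined by basic
equations, and these are simply added to the systems for the later parts. So the
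bound on the bit-length still holds.
\end{proof}

Adding strictly dominated actions does not change the equilibria of a game. So
Theorems~\ref{thm:caterpillar}, \ref{thm:ladder}, and~\ref{thm:algorithm} give a
complete classification.

\begin{corollary}\label{cor:dichotomy}
Fix $m\ge2$ and $w\ge1$. The problem of finding a Nash equilibrium of a
polymatrix game with $m$ actions per player and pathwidth at most $w$ can be
solved in polynomial time if $(m,w)=(2,1)$, and is \PPAD-complete otherwise.
\end{corollary}

\section{Conclusions and Future Work}

We have reduced the number of actions needed for \PPAD-hardness from twenty to
three on trees, and from four hundred to four on paths.
Corollary~\ref{cor:dichotomy} locates the boundary of tractability exactly when
the graph is measured by its pathwidth.

Two questions about acyclic graphs remain open.
\begin{itemize}
\item Are three-action path games hard? Our caterpillars use both dimensions of a
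three-action strategy to store registers, and rely on the leaves to evaluate the
steps. On a path we needed a third dimension for this.
\item Can two-action games be solved on all trees? Our algorithm uses the fact
that the reply of a leaf is unique except at one threshold, where it fills an
interval. A larger subtree can have several separate equilibria for the same
strategy of its parent.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BLP} S.~Barman, K.~Ligett, and G.~Piliouras.
Approximating Nash equilibria in tree polymatrix games. In \emph{Proc.\ SAGT}, 2015.

\bibitem{Ben} C.~H. Bennett.
Logical reversibility of computation. \emph{IBM J. Res. Develop.}, 17, 1973.

\bibitem{CD} X.~Chen and X.~Deng.
On the complexity of 2D discrete fixed point problem.
\emph{Theoret. Comput. Sci.}, 410, 2009.

\bibitem{CDT} X.~Chen, X.~Deng, and S.-H. Teng.
Settling the complexity of computing two-player Nash equilibria.
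\emph{J. ACM}, 56, 2009.

\bibitem{DGP} C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.}, 39, 2009.

\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD. \emph{J. ACM}, 71, 2024.

\bibitem{DFS} A.~Deligkas, J.~Fearnley, and R.~Savani.
Path polymatrix games are PPAD-hard. arXiv:2002.12119. Conference version:
Tree polymatrix games are PPAD-hard, in \emph{Proc.\ ICALP}, 2020.

\bibitem{EGG} E.~Elkind, L.~A. Goldberg, and P.~W. Goldberg.
Nash equilibria in graphical games on trees revisited. In \emph{Proc.\ EC}, 2006.

\bibitem{EY} K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM J. Comput.}, 39, 2010.

\bibitem{FGHS} J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani.
The complexity of computing KKT solutions of quadratic programs.
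In \emph{Proc.\ STOC}, 2024.

\bibitem{Gol} P.~W. Goldberg.
A survey of PPAD-completeness for computing Nash equilibria.
In \emph{Surveys in Combinatorics 2011}. arXiv:1103.2709.

\bibitem{KLS} M.~Kearns, M.~L. Littman, and S.~Singh.
Graphical models for game theory. In \emph{Proc.\ UAI}, 2001.

\bibitem{LL} M.~Lampis and Y.~Lu.
Pure Nash equilibria in graphical games of bounded width revisited.
In \emph{Proc.\ ESA}, 2026. arXiv:2607.07627.

\bibitem{Meh} R.~Mehta.
Constant rank two-player games are PPAD-hard. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem{Moo} C.~Moore.
Unpredictability and undecidability in dynamical systems.
\emph{Phys. Rev. Lett.}, 64, 1990.

\bibitem{OI} L.~E. Ortiz and M.~T. Irfan.
FPTAS for mixed-strategy Nash equilibria in tree graphical games and their
generalizations. arXiv:1602.05237.

\bibitem{Pae} A.~W. Paeth.
A fast algorithm for general raster rotation.
In \emph{Proc.\ Graphics Interface}, 1986.

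\bibitem{Pap} C.~H. Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of
existence. \emph{J. Comput. System Sci.}, 48, 1994.

\bibitem{Rub} A.~Rubinstein.
Inapproximability of Nash equilibrium. \emph{SIAM J. Comput.}, 47, 2018.

\end{thebibliography}
\end{document}
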